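\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\Pp{\mathcal{P}(\overline\Omega)}
\newcommand\eps{\varepsilon}
\newcommand\td{\mathrm{d}}
\newcommand\fdt{\tfrac{\td}{\td t}}

\title[Non-convergent Wasserstein gradient flows]{Failure of \L{}ojasiewicz's convergence theorem for gradient flows in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35K65, 49Q22, 35Q84}
\keywords{Wasserstein gradient flows, Kurdyka-\L{}ojasiewicz-Simon inequality, aggregation-diffusion equations, trend to equilibrium}

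\begin{document}

\begin{abstract}
Bounded gradient flows of analytic functions on $\R^N$ converge. We decide whether the same is true for Wasserstein gradient flows of free energies with a diffusion exponent $m\ge1$ and \emph{polynomial} confinement and interaction potentials. The results are the following.
\begin{itemize}
\item For every $m>1$, there is such an energy, with a convex quadratic interaction, which has a bounded, compactly supported gradient flow \emph{without a limit}.
\item Without diffusion, there is such an energy for which convergence fails on an \emph{open and dense} set of positive continuous initial densities, although the energy tends to its minimum.
\item For $m=1$, a \L{}ojasiewicz-Simon inequality always holds, and every gradient flow converges.
\end{itemize}
Thus, \L{}ojasiewicz's theorem holds in this class precisely for linear diffusion. We also obtain a non-convergent measure solution of the aggregation equation with a polynomial kernel.
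\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A precompact gradient flow approaches the set of equilibria of its energy, but it need not select one of them. We study this problem for the equation
\begin{equation}\label{eq:main}
\partial_t\rho=\Delta\rho^m+\operatorname{div}\big(\rho\,\nabla(V+W*\rho)\big),\qquad m\ge1 .
\end{equation}
By \cite{JKO,AGS}, it is the gradient flow for the Wasserstein distance $W_2$ of the \emph{free energy}
\begin{equation}\label{eq:energy}
\E_m(\rho)=\frac1{m-1}\int\rho^m+\E_0(\rho),\qquad
\E_0(\mu)=\int V\,\td\mu+\frac12\int W*\mu\,\td\mu ,
\end{equation}
where the first term is $\int\rho\log\rho$ if $m=1$. The functional $\E_0$ generates the same equation without diffusion.

In $\R^N$, smoothness of the energy does not force convergence \cite[p.~14]{PdM}, but analyticity does. This is the theorem of \L{}ojasiewicz \cite{Lo}, which was extended to parabolic equations by Simon \cite{Si} and to definable functions by Kurdyka \cite{Ku}. Hauer and Maz\'on \cite{HM} developed the method in metric spaces. They showed that a gradient flow converges if the energy satisfies, near one of its limit points $\nu$, a {\bfseries Kurdyka-\L{}ojasiewicz (K\L{}-)inequality}
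\begin{equation}\label{eq:KL}
\Theta'\big(\E(\mu)-\E(\nu)\big)\,|D^-\E|(\mu)\ge1 .
\end{equation}
Here $|D^-\E|$ is the descending slope. Their stated motivation is the trend to equilibrium in the absence of uniform geodesic convexity. However, their applications to \eqref{eq:energy}, like those of Blanchet and Bolte \cite{BB}, rest on geodesic convexity. This leaves two questions.
\begin{enumerate}[label=(\Roman*)]
\item If $V$ and $W$ are analytic, or even polynomials, does every precompact solution of \eqref{eq:main} converge?
\item If not, does at least a typical solution converge?
\end{enumerate}

For linear diffusion on the torus, Choi, Jeong and Seo \cite{CJS} answered (I) positively by proving a \L{}ojasiewicz inequality. Related rates of convergence are studied in \cite{MR,KPS}. For $m>1$, limit points are known to be stationary \cite{CG}, and convergence is known in cases where the stationary state is unique, see for instance \cite{CHVY}. For flows without diffusion, convergence is a hypothesis in the optimality theorems of Chizat and Bach \cite{CB}, while Lin and Rigollet \cite{LR} prove decay of the energy for spectrally nonnegative kernels.

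We show that, for polynomial potentials on bounded convex domains of arbitrary dimension,
\begin{center}
\emph{the answer to \textup{(I)} is positive if and only if $m=1$.}
\end{center}
The positive part (Theorem~\ref{thm:linear}) is short and close to known results. The main contribution is Theorem~\ref{thm:pme}. For every $m>1$, it gives a polynomial $V$ and a convex quadratic $W$ on $\R^5$ for which \eqref{eq:main} has a non-convergent solution supported in a fixed compact set. Theorem~\ref{thm:agg} answers both questions negatively in the absence of diffusion. After $V$ is extended by $+\infty$ outside the domain, the potentials satisfy the standing hypotheses of \cite[Section~4.2]{HM}. The dimensions of our examples, five and four, are not claimed to be optimal.

The source of non-convergence is the vacuum. Our energies have a circle of equilibria. Small amounts of mass are held apart from the bulk, and they push the barycenter along this circle. The position of the barycenter in turn decides how fast each of them is released. We arrange that, at every point of the circle, the mass which is held longest pushes forward.

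The closest earlier work is that of Park and Pego \cite{PP} on the nonlocal equation $\partial_tu=-f(u)+\int f(u)$. They prove convergence for data with finitely many values, and construct non-convergent solutions with infinitely many values for a cubic $f$. The idea that small masses delayed near an unstable point can displace the bulk is already present there. In their examples the oscillation is prepared in the initial datum. Here it is produced by feedback, which is why it survives both smooth data and the regularizing effect of diffusion.

Section~\ref{sec:background} collects the background. Sections~\ref{sec:linear}--\ref{sec:agg} treat linear, degenerate and absent diffusion, and Section~\ref{sec:cons} draws the consequences.

\section{Background on gradient flows of free energies}\label{sec:background}

\subsection{Gradient flows of probability measures}
Let $\Omega\subseteq\R^N$ be bounded, open and convex, and let $V$ and $W$ be polynomials with $W$ even. We work in the compact space $(\Pp,W_2)$ and put $\Phi_\mu=V+W*\mu$.

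The functionals \eqref{eq:energy} are lower semicontinuous and semiconvex along generalized geodesics. Hence they generate unique gradient flows, which depend continuously on the initial value \cite[Section~11.2]{AGS}. For $m\ge1$, the flow solves \eqref{eq:main} with no-flux boundary conditions, and for almost every $t$,
\begin{equation}\label{eq:EDE}
-\fdt\E_m(\rho)=|\rho'|^2=|D^-\E_m|^2(\rho)=\int\frac{|\nabla\rho^m+\rho\nabla\Phi_\rho|^2}{\rho},
\end{equation}
where $|\rho'|$ is the metric derivative. For bounded data, it is the usual bounded weak solution. Every $\omega$-limit point is an \emph{equilibrium}, that is, a zero of the slope \cite[Section~2.5]{HM}.

\subsection{Degenerate diffusion with a given drift}
Let $m>1$, and let $\nabla\Phi(x,t)$ be bounded, smooth in $x$ and Lipschitz in $t$. We use the following standard facts about bounded weak solutions of
\begin{equation}\label{eq:drift}
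\partial_t\rho=\Delta\rho^m+\operatorname{div}(\rho\nabla\Phi).
\end{equation}
\begin{enumerate}[label=(P\arabic*)]
\item Sub- and supersolutions obey the comparison principle, and the $L^1$-distance of two solutions does not increase \cite{AL,Otto}. Supports propagate with finite speed.
\item Given bounds on the mass and on $\nabla\Phi$, equibounded and equicontinuous initial data yield solutions which are equibounded and equicontinuous on $\R^N\times[0,\infty)$ \cite{DiB,KZ}. In such a family, $L^1$-closeness implies uniform closeness.
\item Where $\rho$ is bounded away from zero, \eqref{eq:drift} is uniformly parabolic and $\rho$ satisfies interior $C^2$-estimates. For linear uniformly parabolic equations with bounded coefficients and right-hand side, the local maximum principle and the Harnack inequality hold \cite[Chapter~VII]{Li}.
\end{enumerate}
All our solutions have compact support, so $\Phi$ may be modified far from it. We write $\rho=g(p)$, where $g(p)=(\frac{m-1}{m}p_+)^{1/(m-1)}$ and $p$ is the \emph{pressure}. For regular $p$, the function $g(p)$ is a supersolution (subsolution) if
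\[
\mathcal Lp:=\partial_tp-(m-1)\,p\,\Delta(p+\Phi)-\nabla p\cdot\nabla(p+\Phi)
\]
is positive (negative) on $\{p>0\}$.

\section{A \L{}ojasiewicz-Simon inequality for linear diffusion}\label{sec:linear}

The proof below compares a measure with the Gibbs measure of its own potential. This device is familiar from mean-field Langevin dynamics \cite{NWS}.

\begin{theorem}[{\bfseries Convergence for $m=1$}]\label{thm:linear}
For every $E\in\R$, there are $\alpha\in(0,\frac12]$ and $C,\eps>0$ such that
\begin{equation}\label{eq:LS}
|\E_1(\mu)-E|^{1-\alpha}\le C\,|D^-\E_1|(\mu)\qquad\text{whenever }|\E_1(\mu)-E|\le\eps .
\end{equation}
Every gradient flow of $\E_1$ has finite length on $[1,\infty)$ and converges.
\end{theorem}

\begin{proof}
Write $\frac12\int W*\mu\,\td\mu=Q(a(\mu))$, where $Q$ is a quadratic form and $a(\mu)=\int\phi\,\td\mu$ is a finite vector of moments. Consider the probability densities $\gamma_a=Z(a)^{-1}e^{-V-\nabla Q(a)\cdot\phi}$ on $\Omega$ and the analytic function
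\[
f(a)=Q(a)-a\cdot\nabla Q(a)-\log Z(a).
\]
Let $a=a(\mu)$, and let $\mathcal H$ be the entropy of $\mu$ relative to $\gamma_a$. Then
\[
\E_1(\mu)=\mathcal H+f(a),\qquad \nabla f(a)=D^2Q\,\big(a(\gamma_a)-a(\mu)\big).
\]
By \eqref{eq:EDE}, $G^2:=|D^-\E_1|^2(\mu)$ is the Fisher information of $\mu$ relative to $\gamma_a$.

The vector $a$ ranges over a compact set. Since $\Omega$ is convex, the Bakry-\'Emery and Holley-Stroock criteria \cite{BGL} give $\mathcal H\le CG^2$ uniformly in $a$. Pinsker's inequality then gives $|\nabla f(a)|\le CG$. By \cite{Lo} and compactness, $|f-E|^{1-\alpha}\le C|\nabla f|$ wherever $|f-E|\le2\eps$, for suitable $\alpha$ and $\eps$. This proves \eqref{eq:LS} if $\mathcal H\le\eps$. Otherwise $G$ is bounded away from zero and \eqref{eq:LS} is trivial.

Now let $E$ be the limit of the energy along a flow. By \eqref{eq:EDE} and \eqref{eq:LS}, either the flow is eventually constant, or $-\fdt(\E_1-E)^\alpha\ge c|\mu'|$ for large $t$. In both cases its length is finite.
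\end{proof}

\section{Non-convergence for degenerate diffusion}\label{sec:pme}

\begin{theorem}[{\bfseries A gradient flow without a limit}]\label{thm:pme}
For every $m>1$, there are a ball $\Omega\subseteq\R^5$, a polynomial $V$, a convex quadratic form $W$ and a continuous probability density $\rho_0$ with the following properties. The gradient flow of $\E_m$ starting at $\rho_0$ is bounded and supported in a fixed compact subset of $\Omega$. Its $\omega$-limit set is contained in a circle of equilibria and contains a non-trivial arc.
\end{theorem}

We outline the proof. The potential $\Phi_\rho$ has two outer wells and a central reservoir. At the limiting equilibria, the outer wells are full to the brim. Any excess mass in them tilts the potential, and the tilt enlarges their capacity. Depending on the position $\theta$ on the circle, the gain in capacity is either much larger than the excess, so that the well retains it, or much smaller, so that it spills into the reservoir. A retained excess exerts a positive torque. Hence no equilibrium carries an excess, and the excess must tend to zero. But at every $\theta$ one of the wells retains its excess, so $\theta$ cannot converge.

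The barycenter will move slowly. Section~\ref{sub:slow} provides the two estimates which allow us to treat the motion as quasi-static for all times.

\subsection{The reference potential}
We write $x=(y,z,w)\in\R\times\R^2\times\R^2$ and set
\[
\Phi_*(x)=U(y)+\tfrac12|z|^2+\tfrac12|w|^2,\qquad U(y)=a_0\int_0^yr(r^2-1)(r^2-4)\,\td r .
\]
Let $H=U(1)$. Define $\rho_*=g(H-\Phi_*)$ for $|y|>1$ and $\rho_*=g(H/2-\Phi_*)$ for $|y|\le1$. We choose $a_0>0$ so that $\int\rho_*=1$, and we let $B$ be a ball containing $\{\Phi_*\le H+2\}$.

Fix $0<y_1<y_2<1$ with $U(y_1)>H/2$. Let $\chi_1$ be a smooth non-decreasing function of $y$, equal to $0$ for $y\le y_1$ and to $1$ for $y\ge y_2$. Let $\phi_1\ge0$ be smooth, non-zero and supported in $(\frac32,2)$. Put $\chi_2(y)=\chi_1(-y)$, $\phi_2(y)=\phi_1(-y)$, and
\[
B_0=B\cap\{|y|\le y_1\},\qquad B_1=B\cap\{y\ge y_2\},\qquad B_2=B\cap\{y\le-y_2\}.
\]

Suppose that $\|\nabla\Phi-\nabla\Phi_*\|_{C^3(B)}\le\eta$ with $\eta$ small. Then $\Phi$ has five critical points in $B$, all non-degenerate. They are a central minimum $x_0$, saddles $x_1,x_2$ near $y=1,-1$, and two outer minima.

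\begin{definition}[{\bfseries\emph{Full wells}}]
Put $\pi_j=\Phi(x_j)-\Phi$ for $j=1,2$. Given a \emph{depth} $h$ close to $H/2$, put $\pi_0=h+\Phi(x_0)-\Phi$. Let $O_j$ be the component of $\{\pi_j>0\}$ containing the corresponding outer or central minimum, and set $\hat\rho_j[\Phi]=g(\pi_j)1_{O_j}$. The same notation is used for translates of such potentials.
\end{definition}

The well $O_1$ is the part of $\{\pi_1>0\}$ beyond the hyperplane $\{y=\text{const}\}$ through $x_1$, and similarly for $O_2$. Non-degeneracy of the critical points gives $|B\cap\{a<\Phi<b\}|\le C(b-a)$. It also shows that they depend in a Lipschitz way on $\nabla\Phi$. Consequently,
\begin{equation}\label{eq:lip}
\|\hat\rho_j[\Phi]-\hat\rho_j[\Phi']\|_1\le C\sup_{B_j}|\nabla\Phi-\nabla\Phi'|\qquad(j=0,1,2).
\end{equation}
By the same volume bound, changing the level of a well by a small $\tau$ changes its mass by an amount comparable to $\tau$. Replacing $\Phi$ by $\Phi-\tau\phi_j$ does not move the saddles and adds $\tau\phi_j$ to $\pi_j$. So there is a constant $C_0$ such that, for small $\tau\ge0$,
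\begin{equation}\label{eq:C0}
\frac{2\tau}{C_0}\le\int\big(\hat\rho_j[\Phi-\tau\phi_j]-\hat\rho_j[\Phi]\big)\le\frac{C_0\tau}2\qquad(j=1,2).
\end{equation}

\subsection{Slowly tilted wells}\label{sub:slow}

\begin{assumption}[\emph{Slow tilting}]\label{ass:slow}
For $t\le T$, we have $\Phi(x,t)=\Psi(x)-\zeta(t)\cdot x$ with $\Psi$ smooth. The curve $\zeta$ and a function $\ell$ are Lipschitz, constant for $t\le0$, and satisfy
\[
\|\nabla\Phi(\zeta(t)+\cdot\,,t)-\nabla\Phi_*\|_{C^3(B)}\le\eta,\qquad 0<\ell\le\eta,\qquad|\dot\zeta|+|\dot\ell|\le\eta\ell .
\]
The central well is taken with depth $h+\ell(t)$, where $|h-H/2|\le\eta$.
\end{assumption}

The first lemma says that a well with spare capacity of order $\ell$ loses no mass at all, no matter how large $T$ is.

\begin{lemma}[{\bfseries Retention}]\label{lem:ret}
For every $Q\ge1$, the following holds under Assumption~\ref{ass:slow} if $\eta$ is small enough. Let $j\in\{0,1,2\}$, and let the number $M$ satisfy
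\[
\ell(t)/Q\le\textstyle\int\hat\rho_j[\Phi(t)]-M\le Q\,\ell(t)\qquad(t\le T).
\]
Let $\sigma$ be the solution of \eqref{eq:drift} which, for $t\le0$, is the stationary state $g(\pi_j-\mathrm{const})1_{O_j}$ of mass $M$. Then $\sigma(t)\le\hat\rho_j[\Phi(t)]$ for all $t\le T$.
\end{lemma}

\begin{proof}
We treat $j=1$ and drop the index. If $p=\pi-u$, then
\begin{equation}\label{eq:Lu}
\mathcal Lp=\partial_t\pi-\partial_tu+(m-1)\,p\,\Delta u+\nabla p\cdot\nabla u .
\end{equation}

\emph{\underline{Step 1.}} We describe the conical point of $O$. Put $X=x-x_1(t)=(X_1,X')\in\R\times\R^4$ and $a=-U''(1)>0$. Then
\[
\partial_t\pi=\dot\zeta\cdot X,\qquad|\dot x_1|\le C\eta\ell,\qquad D^2\pi=\operatorname{diag}(a,-1,\dots,-1)+O(\eta+|X|).
\]
Hence $|X|\le CX_1$ on $O$. Moreover, there is an $r>0$ such that on $O\cap\{|X|\le r\}$,
\begin{equation}\label{eq:cone}
\pi\le\tfrac35aX_1^2,\qquad\partial_1\pi\ge\tfrac9{10}aX_1,\qquad X\cdot\nabla\pi\ge-\tfrac1{10}aX_1^2 .
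\end{equation}
Near the rest of $\partial O$, $|\nabla\pi|$ is bounded away from zero.

\emph{\underline{Step 2.}} We construct barriers in a layer $L_\tau=O\cap\{\pi<\tau\}$. Let $q=2X_1^2+|X'|^2$, and note that $\Delta q^{-1/2}\le0$ in $\R^5$. With $C_1$ large and $C_2>1+\sup\pi$, set
\[
v^+=X_1+C_1\pi,\qquad v^-=q^{-1/2}+C_1(C_2-\pi).
\]
For $0<\kappa\le1\le K$, put $p^+=\pi-\kappa\ell v^+$ and $p^-=\pi-K\ell v^-$ on $O$. We extend $g(p^\pm)$ by zero.

Suppose that $p^+>0$ and $|X|\le r$. Then $\kappa\ell\le\frac35aX_1$ by \eqref{eq:cone}. Since $|\nabla v^+|^2\le\frac54+5C_1^2|\nabla\pi|^2$ and $\ell$ is small,
\[
\nabla p^+\cdot\nabla v^+\ge\partial_1\pi-\tfrac54\kappa\ell\ge c|X| .
\]
The lower bound $c|X|$ also holds on the rest of a thin layer if $C_1$ is large. On $L_\tau\cap\{p^+>0\}$ we further have $p^+\le\min(\tau,C|X|^2)\le C\sqrt\tau\,|X|$ and $\kappa\ell\le C|X|$. So \eqref{eq:Lu} gives
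\[
\mathcal Lp^+\ge\big((c-C\sqrt\tau)\kappa-C\eta\big)\,\ell\,|X| .
\]

For $|X|\le r$, \eqref{eq:cone} also gives
\[
-\nabla\pi\cdot\nabla q^{-1/2}=q^{-3/2}(X_1\partial_1\pi+X\cdot\nabla\pi)\ge c/|X|.
\]
Thus $\nabla p^-\cdot\nabla v^-\le\nabla\pi\cdot\nabla v^-\le-cv^-$ on $L_\tau$ if $C_1$ is large. Where $p^->0$, we have $\ell\le C|X|^3$, and hence $|\partial_tv^-|\le C\eta$. Therefore, on $L_\tau\cap\{p^->0\}$,
\[
\mathcal Lp^-\le-(c-C\tau-C\eta)\,K\ell v^- .
\]
We fix $\tau$ small, independently of $K$ and $\kappa$. For small $\eta$, the functions $g(p^+)$ and $g(p^-)$ are then a super- and a subsolution outside $O\cap\{\pi\ge\tau\}$.

\emph{\underline{Step 3.}} We choose $K$ and $\kappa$ so that
\begin{equation}\label{eq:sandwich}
g(p^-)\le\sigma\le g(p^+)
\end{equation}
for all $t\le T$. For $t\le0$, the constant in the definition of $\sigma$ is comparable to $\ell$. So \eqref{eq:sandwich} holds for $t\le0$ if $K$ is large and $\kappa$ is small.

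Suppose it holds for $t\le t_1$. Let $p$ be the pressure of $\sigma$, and put $u=\pi-p\ge0$ on $O$. By \eqref{eq:sandwich}, \eqref{eq:Lu} and (P3), on any fixed interior part of $O$ and for small $\eta$, $u$ solves a linear uniformly parabolic equation with right-hand side $O(\eta\ell)$. The constants do not depend on $K$ or $\kappa$. On such a part, $u$ is comparable to $g(\pi)-\sigma$, whose integral is at most $Q\ell$. The local maximum principle gives $u(t_1)\le C\ell(t_1)$ on $\{\pi\ge\tau/2\}$. We fix $K$ so large that this implies $p>p^-$ there.

Next, $g(\pi)-g(\pi-v)\le Cv\,\pi^{\frac1{m-1}-1}$ for all $v\ge0$. The integrals of $v^-/|\nabla\pi|\le C|X|^{-2}$ over the level sets of $\pi$ in $L_\tau$ are uniformly bounded. By the lower bound in \eqref{eq:sandwich} and the coarea formula,
\[
\int_{L_{\tau'}}\big(g(\pi)-\sigma\big)\le CK\ell\,(\tau')^{\frac1{m-1}}\le\frac\ell{2Q}
\]
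for a small $\tau'=\tau'(K,Q)$. Hence $u(t_1-1)\ge c\ell$ at some point of $\{\pi\ge\tau'\}$. The Harnack inequality on this connected set gives $u(t_1)\ge c'\ell(t_1)$ on $\{\pi\ge\tau/2\}$. We fix $\kappa$ so small that this implies $p<p^+$ there, and then we choose $\eta$.

By continuity, both strict inequalities persist for a short time after $t_1$. Step~2 and (P1) then extend \eqref{eq:sandwich} beyond $t_1$. This proves \eqref{eq:sandwich} up to $T$.

The case $j=2$ is symmetric. For $j=0$ there is no conical point and $|\partial_t\pi|\le C\eta\ell$. The same proof applies with $v^+=1+\pi$ and $v^-=C_2-\pi$.
\end{proof}

The second lemma is a minorization of Doeblin type for mass which has been spilled.

\begin{lemma}[{\bfseries Mixing in the reservoir}]\label{lem:mix}
There are $T_0,c,\eta>0$ and a ball $B'$ with the following property. Let $\|\nabla\Phi-\nabla\Phi_*\|_{C^3(B)}\le\eta$ and $|\partial_t\nabla\Phi|\le\eta$ on $[0,T_0]$. Let $\underline\rho\le\rho$ be solutions of \eqref{eq:drift} which are supported in $B$ and uniformly within $\eta$ of $\rho_*$. Suppose that $f=\rho-\underline\rho$ has mass $M$, at least half of which lies in $\{|y|\le y_2\}$ at $t=0$. Then $f(T_0)\ge cM$ on $B'$.
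\end{lemma}

\begin{proof}
We have $\partial_tf=\Delta(af)+\operatorname{div}(f\nabla\Phi)$ with $a=\int_0^1m(\underline\rho+sf)^{m-1}\td s$. Fix $y_3\in(y_2,1)$ and put $\omega=U(y_3)-U(y)-\kappa(|z|^2+|w|^2)$. We take $\kappa>0$ so small that $\omega\ge c$ on $B\cap\{|y|\le y_2\}$. Let $\chi=\omega_+^21_{\{|y|<1\}}$. On its support,
\[
a\Delta\chi-\nabla\Phi\cdot\nabla\chi\ge2\omega\big(U'(y)^2+2\kappa(|z|^2+|w|^2)-C\eta-Ca\big).
\]
Outside a sufficiently large compact subset $K_0$ of the reservoir $\{\Phi_*<H/2,\ |y|<1\}$, the coefficient $a$ is so small that the bracket is bounded below by a positive constant. Therefore,
\[
\fdt\int\chi f\ge c\int\chi f-C\int_{K_0}f .
\]
As $\chi\ge c$ on $K_0$, this first gives $\int\chi f\ge cM$ at $t=1$. Since $\int\chi f\le CM$ at all times, it then gives a $t'\in[1,T_0-1]$ with $\int_{K_0}f(t')\ge cM$, provided $T_0$ is large. By (P3), the Harnack inequality applies to $f$ near $K_0$, and the claim follows.
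\end{proof}

\subsection{Construction of the energy}\label{sub:energy}
Let $J$ be the rotation of $\R^2$ by $\pi/2$. For functions of $z$ or $\theta\in\R^2$, a prime denotes the angular derivative $Jz\cdot\nabla_z$. Put
\[
k_1(\theta)=2+\theta_2-\tfrac12\theta_1\theta_2,\qquad k_2(\theta)=k_1(-\theta).
\]
On the unit circle, $k_1'=\frac12+\theta_1-\theta_1^2$. Hence $\frac34\le k_j\le\frac{13}4$ and $|k_j'/k_j|\le2$ there, and
\begin{equation}\label{eq:k}
k_1'/k_1\ge\tfrac1{18}\ \text{ if }\theta_1\ge-\tfrac14,\qquad k_2'/k_2\ge\tfrac1{18}\ \text{ if }\theta_1\le\tfrac14 .
\end{equation}
Choose a polynomial $\gamma$ which is positive on $[-1,1]$ and satisfies
\begin{equation}\label{eq:gamma}
\gamma\ge16C_0\ \text{ on }[0,1],\qquad\gamma\le1/(8C_0)\ \text{ on }[-1,-\tfrac14].
\end{equation}
Set $\gamma_1(\theta)=\gamma(\theta_1)$ and $\gamma_2(\theta)=\gamma(-\theta_1)$. With $\beta=\frac1{100}$, set $\psi_1=\chi_1+\beta\chi_2$ and $\psi_2=\chi_2+\beta\chi_1$.

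In the rest of this section, $\eps>0$ is small, and all constants are independent of $\eps$.

\emph{The circle.} For $|a|\le1$, let $P(z)=\frac14\eps^{-3}(|\eps^2z|^2-1-2\eps^2a)^2$. If $|\theta|=1$ and $\tilde z$ is bounded, then
\begin{equation}\label{eq:P}
\nabla P(\eps^{-2}\theta+\tilde z)=2\eps(\theta\cdot\tilde z-a)\theta+O(\eps^3),
\end{equation}
and this expansion may be differentiated in $\tilde z$. Consider the potential
\[
U(y)+P(z)+\tfrac12|z-\eps^{-2}\theta|^2+\tfrac12|w|^2 .
\]
We choose the depth $h=H/2+O(\eps)$ so that the masses $M_0,M_1,M_2$ of its full wells add up to one. Let $\nu_\theta$ be the $(y,z)$-marginal of their sum. The measures $\nu_\theta$ are rotations of each other. By reflection symmetry, $\int\nabla P\,\td\nu_\theta$ is parallel to $\theta$. By \eqref{eq:P} and the intermediate value theorem, we can fix $a$ so that it vanishes.

\emph{The coupling.} Let $\phi_j^\eps$ and $\psi_j^\eps$ be polynomials in $y$ within $\eps^2$ of $\phi_j$ and $\psi_j$ in $C^4(B)$. Define $S=(S_1,S_2)$ by
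\[
S_j(y,z)=R_j(\eps^2z)-\gamma_j(\eps^2z)\phi_j^\eps(y)-\eps^{-1}k_j(\eps^2z)\psi_j^\eps(y).
\]
The $\nu_\theta$-integral of the last two terms is a trigonometric polynomial in $\theta$ of bounded degree, with coefficients $O(\eps^{-1})$. In complex notation, $\int(\eps^2z)^n\td\nu_\theta=c_n\theta^n$ with $c_n=1+O(\eps^2)$. So there are harmonic polynomials $R_j$ of bounded degree, with coefficients $O(\eps^{-1})$, such that
\begin{equation}\label{eq:meanzero}
\int S\,\td\nu_\theta=0,\quad\text{and hence}\quad\int S'\,\td\nu_\theta=0,\qquad\text{for all }|\theta|=1 .
\end{equation}
At bounded distance from $z=\eps^{-2}\theta$, we have in $C^4$
\begin{equation}\label{eq:S}
S_j=R_j(\theta)-\gamma_j(\theta)\phi_j(y)-\eps^{-1}k_j(\theta)\psi_j(y)+O(\eps).
\end{equation}
The same holds for $S_j'$ with $R_j',\gamma_j',k_j'$.

\emph{The potentials.} Let $\Omega$ be the ball of radius $2\eps^{-2}$ about the origin, and set
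\begin{align*}
V&=U(y)+P(z)+\tfrac12|w+\eps^2S|^2-\tfrac12(1-\eps^3)|w|^2,\\
W&=\tfrac12|z|^2+\tfrac12(1-\eps^3)|w|^2 .
\end{align*}
Given a probability density $\rho$ with means $\bar z$ and $\bar w$, we define $\theta$, $r$, $\lambda$ and $\zeta$ by
\[
\bar z=(\eps^{-2}+r)\theta,\quad|\theta|=1,\qquad\lambda=\eps^2(1-\eps^3)\bar w,\qquad\zeta=(0,\bar z,\eps^{-2}\lambda).
\]
Up to additive constants, $\Phi_\rho=V+W-\zeta\cdot x$, that is,
\begin{equation}\label{eq:Phi}
\Phi_\rho=U+P+\tfrac12|z-\bar z|^2+\tfrac12|w-\eps^{-2}\lambda+\eps^2S|^2+\lambda\cdot S .
\end{equation}
Let $\rho^\theta$ be the sum of the full wells of \eqref{eq:Phi} for $r=0$, $\lambda=0$ and depth $h$. The shear $w\mapsto w+\eps^2S$ preserves volume, so $\rho^\theta$ has marginal $\nu_\theta$. By the choice of $a$ and by \eqref{eq:meanzero}, its means are $\bar z=\eps^{-2}\theta$ and $\bar w=0$. Thus the densities $\rho^\theta$ form a circle of equilibria.

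A tilde denotes a density written in its own centered variable $x-\zeta$. We put
\[
\ell=\lambda_1+\lambda_2,\qquad e=\|\tilde\rho-\tilde\rho^{\,\theta}\|_1,\qquad b_j=\int\chi_j\rho-M_j,\qquad b=b_1+b_2 .
\]
The number $b_j$ is the \emph{excess} on the side of the $j$th well.

Suppose that $\rho$ solves \eqref{eq:main}, $\operatorname{supp}\tilde\rho\subseteq B$ and $|r|\le1$. Then $\dot{\bar z}=-\int\rho\nabla_zV$ and $\dot{\bar w}=-\eps^2\int S\rho-\eps^3\bar w$. Subtracting the corresponding integrals for $\rho^\theta$, which vanish, and using \eqref{eq:P}--\eqref{eq:S}, we obtain
\begin{gather}
\dot{\bar z}=-2\eps r\theta+O\big(\eps(e+|\lambda|)+\eps^2|r|\big),\label{eq:zdot}\\
\dot\lambda_j=\eps^3(A_j-\lambda_j),\qquad A_j=k_j(\theta)(b_j+\beta b_{3-j})+O\big(\eps(e+|r|)\big),\label{eq:ldot}
\end{gather}
where $A_j=-(1-\eps^3)\,\eps\int S_j\rho$.

\subsection{Proof of Theorem~\ref{thm:pme}}
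We shall keep the solution in the region
\begin{equation}\label{eq:boot}
\lambda_1>10^{-3}\lambda_2,\qquad\lambda_2>10^{-3}\lambda_1,\qquad\ell<\eps^4,\qquad e+|r|<\eps^{-1/2}\ell ,
\end{equation}
with $\operatorname{supp}\tilde\rho$ in the interior of $B$.

\emph{\underline{Step 1.}} We estimate the capacities and choose $\rho_0$. In the region \eqref{eq:boot}, the centered potential \eqref{eq:Phi} differs on $B_j$ from that of $\rho^\theta$ by
\[
-\gamma_j(\theta)\lambda_j\phi_j+\text{const}+O(\sqrt\eps\,\ell)\qquad\text{in }C^1,
\]
where the first term is absent for $j=0$. Indeed, $\psi_1$ and $\psi_2$ are constant on each $B_j$. Let $\Delta_j=\int\hat\rho_j[\Phi_\rho]-M_j$, with depth $h+\ell$ for $j=0$. By \eqref{eq:lip} and \eqref{eq:C0},
\begin{equation}\label{eq:cap}
\gamma_j(\theta)\lambda_j/C_0\le\Delta_j\le C_0\gamma_j(\theta)\lambda_j\qquad(j=1,2).
\end{equation}
All three $\Delta_j$ are comparable to $\ell$. The centered full wells are within $C\ell$ of those of $\rho^\theta$ in $L^1$.

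Take any $\theta$, $r=0$ and $\lambda=(\eps^5,\eps^5)$. Fill the outer wells of \eqref{eq:Phi} with the stationary states of masses $M_j+\Delta_j/2$, and the central well with the stationary state of the remaining mass. The means of this density are within $C\ell$ of those prescribed by $\theta$, $r$ and $\lambda$. We correct them by translating the central part in $(z,w)$ by $O(\ell)$. This defines $\rho_0$, and $e(0)\le C\ell(0)$.

Let $[0,T)$ be the maximal interval on which the gradient flow $\rho$ stays in the region \eqref{eq:boot}. By \eqref{eq:zdot} and \eqref{eq:ldot}, $|\dot\zeta|\le C\sqrt\eps\,\ell$ and $|\dot\ell|\le\eps^2\ell$ on $[0,T)$. So Assumption~\ref{ass:slow} holds with $\eta=O(\sqrt\eps)$.

\emph{\underline{Step 2.}} We show that $e+|r|\le C\ell$ on $[0,T)$. Apply Lemma~\ref{lem:ret} with the masses $M_j$. The resulting solutions $\sigma_j$ have separated supports, so $\sigma=\sigma_0+\sigma_1+\sigma_2$ solves \eqref{eq:drift}. After centering, $\sigma$ is within $C\ell$ of $\tilde\rho^{\,\theta}$ in $L^1$. By (P1), $\rho\ge\sigma_1+\sigma_2$, and $n=\|\rho-\sigma\|_1$ is non-increasing. In particular,
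\[
b_j\ge0,\qquad b\le n,\qquad|n-e|\le C\ell .
\]

Suppose that $b(t)\le n(t)/4$ and $t+T_0<T$. Let $\underline\rho$ solve \eqref{eq:drift} with value $\min(\rho,\sigma)$ at time $t$. Both $\rho-\underline\rho$ and $\sigma-\underline\rho$ have mass $n(t)/2$, and at least half of it lies in $\{|y|\le y_2\}$. By (P2), all three solutions are uniformly close to the same translate of $\rho_*$. By Lemma~\ref{lem:mix}, the two differences overlap at time $t+T_0$ in a mass of at least $cn(t)$. Hence $n(t+T_0)\le(1-c)n(t)$. Thus, whatever the size of $b(t)$,
\begin{equation}\label{eq:n}
c\,n(t)\le n(t)-n(t+T_0)+Cb(t).
\end{equation}

By \eqref{eq:ldot}, $\dot\ell\ge\eps^3(\frac12b-2\ell)$. Therefore,
\[
\ell(t')+\eps^3\int_{t'}^tb\le C\ell(t)\qquad\text{for }0\le t-t'\le\eps^{-3}.
\]
For $t\le\eps^{-3}$, this gives $n(t)\le n(0)\le C\ell(t)$. For larger $t$, we integrate \eqref{eq:n} over $[t-\eps^{-3},t-T_0]$. Using the monotonicity of $n$ and \eqref{eq:boot}, we obtain
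\[
n(t)\le C\eps^3n(t-\eps^{-3})+C\ell(t)\le C\ell(t).
\]
So $e\le C\ell$. Now \eqref{eq:zdot} gives $\fdt|r|\le-\eps|r|+C\eps\ell$. Since $r(0)=0$ and $|\dot\ell|\le\eps^2\ell$, it follows that $|r|\le C\ell$.

\emph{\underline{Step 3.}} We show that $T=\infty$. For $t\ge t'$, we have $\dot\ell\le\eps^3(Cn-\ell/2)$ and $n(t)\le C\ell(t')$. Hence
\begin{equation}\label{eq:almost}
\ell(t)\le C\ell(t')\qquad(t'\le t),
\end{equation}
and in particular $\ell\le C\eps^5$. Next, apply Lemma~\ref{lem:ret} on $[0,t]$ with the mass $M_j+\frac12\min_{[0,t]}\Delta_j$. This solution starts below $\rho_0$, and so
\begin{equation}\label{eq:memory}
b_j(t)\ge\tfrac12\min_{[0,t]}\Delta_j\qquad(j=1,2).
\end{equation}
By \eqref{eq:almost}, this implies $b\ge c\ell$. Therefore,
\[
A_j-10^{-3}A_{3-j}\ge\big(\tfrac34\beta-\tfrac{13}4\,10^{-3}\big)b-C\eps\ell>0,
\]
and by \eqref{eq:ldot} the first two inequalities in \eqref{eq:boot} persist.

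Finally, for a small fixed $\tau$, the pressure $p=\frac12(H+1+\tau-\Phi_*(x-\zeta))$ satisfies $\mathcal Lp>0$ in the shell $0<p\le\tau/2$. By (P2), it exceeds the pressure of $\rho$ on the inner boundary of this shell. Thus $\operatorname{supp}\tilde\rho\subseteq\{\Phi_*\le H+1+\tau\}$. No condition defining $T$ can fail in finite time, so $T=\infty$.

\emph{\underline{Step 4.}} We show that $\ell(t)\to0$. Otherwise, there is an $\omega$-limit point with $\ell>0$, which we again denote by $\rho$. By (P2), it is continuous and inherits the estimates above. It satisfies $\nabla\rho^m=-\rho\nabla\Phi_\rho$.

Each component of $\{\rho>0\}$ is therefore a component of a sublevel set of $\Phi_\rho$. None of them contains a saddle, since the reservoir would then be filled to the level of that saddle, whereas $\tilde\rho$ is close to $\rho_*$. Hence $b_j\le\Delta_j\le C_0\gamma_j\lambda_j$. Stationarity also gives $A_j=\lambda_j$.

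If $\theta_1>\frac14$, then \eqref{eq:gamma} and \eqref{eq:ldot} yield $\lambda_2\le\frac12\lambda_2+5\beta\lambda_1+C\eps\ell$, and so $\lambda_2\le\lambda_1/9$. Similarly, $\lambda_1\le\lambda_2/9$ if $\theta_1<-\frac14$. Since $\frac1{18}>\frac2{81}$, \eqref{eq:k} shows that for every $\theta$,
\begin{equation}\label{eq:torque}
\sum_j\frac{k_j'(\theta)}{k_j(\theta)}\,\lambda_j^2\ge c\,\ell^2 .
\end{equation}

On the other hand, $\int\rho\,Jz\cdot\nabla_z\Phi_\rho=0$, because $Jz$ is divergence-free. Also, $\int\rho\,\nabla_w\Phi_\rho\,\td w=0$ for almost every $(y,z)$. In view of \eqref{eq:Phi} and the radial symmetry of $P$, these two identities give $\lambda\cdot\int S'\rho=0$. By \eqref{eq:meanzero}, \eqref{eq:S} and \eqref{eq:ldot},
\[
-\eps\int S_j'\rho=k_j'(\theta)(b_j+\beta b_{3-j})+O(\eps\ell)=\frac{k_j'(\theta)}{k_j(\theta)}\lambda_j+O(\eps\ell).
\]
So the sum in \eqref{eq:torque} is $O(\eps\ell^2)$, a contradiction. By Step~2, every $\omega$-limit point is thus one of the $\rho^\theta$.

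\emph{\underline{Step 5.}} We show that $\theta(t)$ has no limit. Suppose that $\theta(t)\to\theta_\infty$. By \eqref{eq:gamma}, $\gamma_j(\theta_\infty)\ge16C_0$ for some $j$. Since $\lambda_j$ is positive and tends to zero, there are arbitrarily large $t$ with $\lambda_j(t)=\min_{[0,t]}\lambda_j$. At such times, $\dot\lambda_j(t)\le0$.

If such a $t$ is large, then \eqref{eq:cap} gives $\min_{[0,t]}\Delta_j\ge8\lambda_j(t)$. By \eqref{eq:memory}, $b_j(t)\ge4\lambda_j(t)$, and so $A_j(t)\ge2\lambda_j(t)$. Hence $\dot\lambda_j(t)>0$, a contradiction. The $\omega$-limit set is connected, so it contains a non-trivial arc.\qed

\section{Generic non-convergence without diffusion}\label{sec:agg}

In the example below, the flow of $\E_0$ starting at a finitely supported measure is a bounded gradient flow of a polynomial in finitely many variables. It converges by \cite{Lo}. Such measures are dense in $\Pp$, but their behavior is not typical.

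\begin{theorem}[{\bfseries Typical flows have no limit}]\label{thm:agg}
There are a bounded convex $\Omega\subseteq\R^4$, a polynomial $V$, a convex quadratic form $W$ and a closed set $\mathcal Z\subseteq\Pp$ such that the following statements hold.
\begin{enumerate}
\item If $\mu_0\notin\mathcal Z$ has a density bounded between two positive constants, then $\E_0(\mu_t)\to\min\E_0$, but $\mu_t$ has no limit.
\item The positive continuous probability densities on $\overline\Omega$ which lie outside $\mathcal Z$ are open and dense, in the uniform norm, among all such densities.
\item The set of $\mu_0$ for which $\mu_t$ has no limit is residual in $(\Pp,W_2)$.
\end{enumerate}
\end{theorem}

Here the outer wells are replaced by three flat ridges, from which mass escapes at rates depending on the barycenter. The notation of this section is independent of Section~\ref{sec:pme}, except for the rotation $J$.

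\subsection{Construction of the energy}
Let $\overline\Omega=I\times\{|z|\le2\}\times[-1,1]$, with variables $(y,z,w)$, $z\in\R^2$ and $I=[\cos\frac{4\pi}5,\cos\frac\pi5]$. Let $U=1-T_5^4$, where $T_5$ is the Chebyshev polynomial. The critical points of $U$ in $I$ are four non-degenerate zeros, which include the end points, and three maxima $y_1,y_2,y_3$ of order four with $U(y_j)=1$. We call the latter the \emph{ridges}. Let $d(y)$ be the distance to these seven points.

Let $e_1,e_2,e_3\in\R^2$ be unit vectors with sum zero. Choose a polynomial $\alpha:\R\to\R^2$ with $\alpha=\alpha'=0$ at the zeros of $U$ and $\alpha=\beta e_j+O((y-y_j)^4)$ at the ridges. Then $q=\alpha'/U'$ is smooth on $I$. By scaling $\alpha$ and $\beta>0$, we arrange that $|q|\le\frac14$, so that $|\alpha|\le U/4$.

Let $l_j$ be a polynomial with $l_j(y_i)=0$ and $l_j'(y_i)=\delta_{ij}$ for all $i$. Put
\[
c_j(z)=3-e_j\cdot Jz,\qquad S=U(y)\Big(1+\tfrac12\sum_jc_j(z)l_j(y)^2\Big),\qquad P=\tfrac18(|z|^2-1)^2 .
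\]
On $\overline\Omega$, we have
\begin{equation}\label{eq:Sb}
U\le S\le CU,\qquad|\partial_yS|\le Cd,\qquad|\nabla_zS|\le Cd^2,\qquad d^2\le CS .
\end{equation}
For small $\eps>0$, set $\omega=w-\eps S$ and
\[
V=P(z)+\eps\big(U(y)-\alpha(y)\cdot z\big)+\tfrac12\omega^2-\tfrac14w^2,\qquad W=\tfrac12|z|^2+\tfrac14w^2 .
\]
Bars denote means with respect to $\mu_t$, and $\delta=\int S\,\td\mu_t$. The characteristics are
\begin{equation}\label{eq:char}
\begin{aligned}
\dot y&=-\eps U'(y)(1-q\cdot z)+\eps\omega\,\partial_yS,\\
\dot z&=-\nabla P(z)-(z-\bar z)+\eps\alpha+\eps\omega\nabla_zS,\\
\dot w&=-\omega+\bar w/2 .
\end{aligned}
\end{equation}
They leave $\overline\Omega$ invariant, and the gradient flow is the push-forward along them. Since $\frac14\bar w^2\le\frac12\int\omega^2\,\td\mu+\frac12\eps^2\delta^2$, we have $\min\E_0=0$. The constants $c,C$ and those implicit in $O(\cdot)$ are independent of $\eps$ and $\mu_0$.

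\subsection{Proof of Theorem~\ref{thm:agg}}
\emph{\underline{Step 1.}} We define $\mathcal Z$. Let $\zeta$ solve $\dot\zeta=-\nabla P(\zeta)-(\zeta-\bar z)$ with $\zeta(0)=0$, and put $u=z-\zeta$. Since $D^2P\ge-\frac12$,
\begin{equation}\label{eq:u}
\fdt|u|\le-\tfrac12|u|+C\eps S,\qquad\dot\zeta=\tfrac12(1-|\zeta|^2)\zeta+\bar u .
\end{equation}
Hence $|u|\le C_1\eps$ along all characteristics for $t\ge T=T(\eps)$. Let $\mathcal Z$ be the closed set of all $\mu_0$ for which $|\zeta(t)|\le4C_1\eps$ for every $t\ge T$. If $\mu_0\notin\mathcal Z$, then \eqref{eq:u} gives $|\zeta|=1+O(\eps)$ for large $t$.

\emph{\underline{Step 2.}} We prove (2). Let $\mu_0\in\mathcal Z$ have a positive continuous density. For $\chi\in C_c^\infty(\Omega;\R^4)$, the densities of $\mu_0^h=(\mathrm{id}+h\chi)_\#\mu_0$ converge uniformly to that of $\mu_0$ as $h\to0$. Let $Y_t\in L^2(\mu_0;\R^4)$ be the difference of corresponding characteristics of the two flows. Let $p$ be the mean of its $z$-component, and put $v=\|Y-(0,p,0)\|_{L^2(\mu_0)}$.

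We have $Y_T=hL\chi+O(h^2)$, where $L$ is the solution operator of a linear differential equation with bounded coefficients on $L^2(\mu_0;\R^4)$. This operator is invertible. By density, we can choose $\chi$ so that $|p(T)|>v(T)$ for all small $h\ne0$.

Suppose that $\mu_0^h\in\mathcal Z$. Then both flows stay in $\{|z|\le C\eps\}$ for $t\ge T$. There, up to terms with Lipschitz constant $O(\eps)$, \eqref{eq:char} reads
\[
\dot y=0,\qquad\dot z=\bar z-z/2,\qquad\dot w=\bar w/2-w .
\]
Hence, as long as $v\le|p|$,
\[
\fdt(|p|-v)\ge\tfrac12|p|-C\eps(|p|+v)\ge\tfrac14(|p|-v).
\]
So $p$ is unbounded, which is impossible. Thus $\mu_0^h\notin\mathcal Z$.

\emph{\underline{Step 3.}} Let $\mu_0$ be as in (1). We show that the energy tends to zero. For large $t$, we have $|\dot z|\le C\eps$. Also $|\dot y|\le C\eps d$ at all times. By \eqref{eq:Sb}, it follows that $|\dot S|\le C\eps d^2$ and $|\dot\delta|\le C\eps\delta$. Moreover, $\delta>0$.

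Thus $\delta$ and $d$ vary slowly in comparison with the relaxation in \eqref{eq:u} and in
\[
\dot{\bar w}=-\bar w/2+\eps\delta,\qquad\dot\omega=-\omega+\bar w/2-\eps\dot S .
\]
By Duhamel's formula, there is a $t_0$ such that for $t\ge t_0$,
\begin{equation}\label{eq:slave}
\int|u|\,\td\mu_t\le C\eps\delta,\qquad\bar w=(2+O(\eps))\eps\delta,\qquad\omega=(1+O(\eps))\eps\delta+O(\eps^2d^2).
\end{equation}

Fix a small $r_0$, independent of $\eps$. While $\xi=y-y_j$ satisfies $|\xi|\le r_0$, we obtain
\begin{equation}\label{eq:xi}
\dot\xi=\eps^2\delta\,\big(c_j(z)+O(\eps+r_0)\big)\,\xi+b\,\xi^3,\qquad c\eps\le b\le C\eps .
\end{equation}
So every characteristic with $\xi\neq0$ leaves this neighborhood of the ridge. Outside the three neighborhoods, $|\partial_yS|\le C|U'|$, and hence $\dot U\le-c\eps U$.

Let $\delta_j=\mu_t(|y-y_j|\le r_0)$, and let $\delta_0$ be the integral of $U$ over the remaining set. We have shown that
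\begin{equation}\label{eq:transit}
\delta(t)\to0,\qquad\int_{t_0}^\infty\delta_0\,\td t<\infty .
\end{equation}
By \eqref{eq:u} and \eqref{eq:slave}, it follows that $|\zeta|\to1$ and $\E_0(\mu_t)\to0$.

\emph{\underline{Step 4.}} Assume, for a contradiction, that
\begin{equation}\label{eq:osc}
\limsup_{t,t'\to\infty}|\bar z(t)-\bar z(t')|\le\eps .
\end{equation}
We show that the mass remaining near the ridges pushes in one direction. After increasing $t_0$, there is a unit vector $z_*$ within $C\eps$ of $\zeta$ and of all $z$ for $t\ge t_0$. Put $e=Jz_*$. For small $r_0$ and $\eps$, the bracket in \eqref{eq:xi} lies between the numbers $c_j^\pm=3-e\cdot e_j\pm\frac1{10}$. Let
\[
\Lambda(t)=2\eps^2\int_{t_0}^t\delta,\qquad F_a(t)=\exp(a\Lambda(t))+\int_{t_0}^t\exp(a\Lambda)\,\td s .
\]

Equation \eqref{eq:xi} is linear in $\xi^{-2}$. Integrating it gives constants $K,K'>0$, which may depend on $\eps$ and $r_0$, with two properties. If $|\xi(t)|\le r_0$, then $\xi(t_0)^{-2}\ge K'F_{c_j^-}(t)$. Conversely, if $\xi(t_0)^{-2}\ge KF_{c_j^+}(t)$, then $|\xi(t)|\le r_0$.

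By the hypothesis on $\mu_0$ and since $|\dot\xi|\le C\eps|\xi|$, the mass $\mu_{t_0}(|\xi|\le s)$ is comparable to $s$. Hence, up to constants independent of $t$,
\[
F_{c_j^+}^{-1/2}\lesssim\delta_j\lesssim F_{c_j^-}^{-1/2}.
\]
If $\Lambda$ were bounded, this would give $\delta\gtrsim t^{-1/2}$, which is absurd. So
\begin{equation}\label{eq:div}
\int_{t_0}^\infty\delta\,\td t=\infty,
\end{equation}
and $F_a=o(F_{a'})$ for $0<a<a'$.

There is a $j$ with $e\cdot e_j\ge\frac12$. If $e\cdot e_i\le\frac14$, then $c_i^->c_j^+$, and so $\delta_i=o(\delta_j)$. Consequently, for large $t$,
\begin{equation}\label{eq:push}
e\cdot\int\alpha\,\td\mu_t\ge\frac\beta8(\delta_1+\delta_2+\delta_3)-\delta_0\ge c\delta-C\delta_0 .
\end{equation}

\emph{\underline{Step 5.}} We conclude. Since $D^2P(z_*)e=0$, \eqref{eq:char} and \eqref{eq:slave} give
\[
\fdt(e\cdot\bar u)=-e\cdot\bar u+\eps\,e\cdot\int\alpha\,\td\mu_t+O(\eps^2\delta).
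\]
By \eqref{eq:u}, $\fdt\arg\zeta=e\cdot\bar u+O(\eps^2\delta)$. Adding these equations and using \eqref{eq:push}, we find
\[
\fdt\big(\arg\zeta+e\cdot\bar u\big)\ge(c-C\eps)\,\eps\delta-C\eps\delta_0 .
\]
By \eqref{eq:transit} and \eqref{eq:div}, $\arg\zeta\to\infty$, although $\zeta$ stays near $z_*$. So \eqref{eq:osc} is false, and (1) is proved.

For $n\in\mathbb N$, consider the set of $\mu_0$ such that $|\bar z(t)-\bar z(t')|>\eps$ for some $t,t'\ge n$. It is open by continuous dependence. It is dense by (2) and by what we have just proved. The intersection of these sets is residual, which proves (3).\qed

\section{Consequences}\label{sec:cons}

\begin{corollary}[{\bfseries Characterization of linear diffusion}]
For $m\ge1$, the following statements are equivalent.
\begin{enumerate}
\item $m=1$.
\item For all $N$, all bounded convex $\Omega\subseteq\R^N$ and all polynomials $V,W$ with $W$ even, $\E_m$ satisfies \eqref{eq:KL} near every equilibrium $\nu$ on $\{\E_m>\E_m(\nu)\}$, with some increasing $\Theta\in C[0,\infty)\cap C^1(0,\infty)$.
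\item For all such $N,\Omega,V,W$, every gradient flow of $\E_m$ converges.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:linear} gives \eqref{eq:LS} on a whole $W_2$-neighborhood of $\nu$, with $E=\E_1(\nu)=f(a(\nu))$, as long as $\mathcal H\le1$. For $\mathcal H>1$, it gives $|\E_1-E|\le CG^2$. So (2) holds with $\Theta(s)=C(s^\alpha+s)$. The implication from (2) to (3) is the convergence theorem of \cite[Section~3.5]{HM}. Theorem~\ref{thm:pme} shows that (3) implies (1).
\end{proof}

Without diffusion, the external potential can be removed if one allows singular measures.

\begin{corollary}[{\bfseries The aggregation equation}]
There is an even polynomial $K$ on $\R^5$ such that $\partial_t\mu=\operatorname{div}(\mu\nabla K*\mu)$ has a probability measure solution which is supported in a fixed compact set and has no limit.
\end{corollary}

\begin{proof}
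Take $V$, $W$ and a non-convergent flow $\nu_t$ from Theorem~\ref{thm:agg}. Let $\check\nu_t$ be its image under $x\mapsto-x$. Choose polynomials $h_0,h_1$ in one variable, with $h_0$ even, such that $h_i(k)=\delta_{ik}$ and $h_i'(k)=0$ for $k=-2,\dots,2$. Put
\begin{gather*}
K(x,s)=W(x)h_0(s)+V(x)h_1(s)+V(-x)h_1(-s),\\
\mu_{3t}=\tfrac13\big(\delta_{(0,0)}+\nu_t\otimes\delta_1+\check\nu_t\otimes\delta_{-1}\big).
\end{gather*}
On the sheet $s=1$, we have $\nabla K*\mu_{3t}=\frac13(\nabla V+\nabla W*\nu_t,0)$. The sheet $s=-1$ is its mirror image, and the force at the origin vanishes by symmetry. Hence $\mu$ is a solution.
\end{proof}

\end{document}
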